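\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{Coker}

\begin{document}

\title{Perverse sheaves on Grassmannians, one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
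Braden described the Schubert-constructible perverse sheaves on the
Grassmannians of types A and D by a quiver with relations. We give a short
proof, uniform in the two types and valid over any field. After a
one-parameter deformation, each cell is attached along a torsion module which
is determined by its dimension vector, and torus localization computes that
vector. One of the printed relations in type D has to be corrected.
\end{abstract}
\maketitle
\tableofcontents

In \cite{Br} Braden computed the category $\cP(X)$ of Schubert-constructible
perverse sheaves when $X$ is a Grassmannian or a maximal orthogonal
Grassmannian. His answer is a quiver with relations, whose vertices carry the
Morse groups. His proof glues microlocal perverse sheaves along the orbits of
codimension at most two in the conormal variety, matches the local pictures by
Fourier transforms, and crosses the deeper orbits with a theorem of Kashiwara
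and Kawai. In this paper we derive the same description from two Euler
characteristic computations.

Our strategy is to deform both sides over $\cO=\kk[[h]]$, where $\kk$ is the
coefficient field, and then to add the Schubert cells one at a time. The
sheaves are deformed by allowing monodromy $q=1+h$ around the fibers of the
punctured cone over $X$. The quiver is deformed by inserting $q$ into the
relations. Three facts make the induction work.

First, on either side the algebra obtained by adding a cell $X_\nu$ is a fiber
product. It is determined by the previous algebra and by one torsion module
$N$, the cokernel of the map from the standard to the costandard module.

Second, this module is rigid. The lengths of its components, together with the
scalars by which the torus monodromy acts, determine it up to isomorphism.

Finally, on the geometric side $N$ is the sheaf of nearby cycles of a
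Pl\"ucker or spinor coordinate. The lengths are therefore Euler
characteristics, and they can be computed on the fixed points of a torus.

Thus no map between Morse groups has to be constructed by hand, and no relation
has to be checked geometrically. All we need from the conormal variety is one
generic covector for each cell. The results we quote are general facts about
perverse sheaves and abelian categories, stated as (F1)--(F5) in \S4.

Later work on this category has centered on Khovanov's arc algebras. Stroppel
\cite{St} and Ehrig and Stroppel \cite{ES} identified Braden's algebras with
arc algebras, taking his theorem as input. Brundan and Stroppel \cite{BS}
found an independent route in type A over $\C$, through parabolic category
$\mathcal O$, higher Schur--Weyl duality and quiver Hecke algebras; Webster
\cite{We} approaches the Koszul dual. Arc algebras are compared with Hecke
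categories in \cite{BDHS,Mi}, and \cite{Gr} gives a quadratic presentation in
type D. The proof below uses none of this, and it needs neither
Kazhdan--Lusztig theory nor Koszulity.

Several of its ideas are borrowed. Adding strata one at a time goes back to
\cite{MV,Be}. The description of nearby cycles as a cokernel is Beilinson's
\cite{Be}, and in the light of \cite{BB} our length formula is a form of
Jantzen's sum formula; see \cite{BY} for the monodromic deformation in
general. Recovering an algebra from a generically semisimple deformation is a
familiar method \cite{Pl,Ro}. Torus localization was applied to characteristic
cycles by Evens and Mirkovi\'c \cite{EM}. The combinatorics comes from
\cite{LS}, in the language of \cite{BS,LeS,ES}. The generic covector appears
in \cite{BF,Br}. The list of diamonds and the first two steps of
Proposition \ref{span} adapt \cite[\S1.8]{Br}. We prove these again here.

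The paper is arranged as follows. In \S1 we define the quiver category and
state the theorem, and \S2 contains the combinatorics. In \S3 we deform the
quiver algebra and show how to recognize it. The geometry and the proof of the
theorem are in \S4.

\section{Preliminaries and statement of results}

\subsection{The Grassmannians}
In type A the \emph{positions} are all the integers, $I=\{1-k,\dots,l\}$, and
$X$ is the Grassmannian of $k$-planes in the space $\C^I$ with basis
$\{\be_i\}$. In type D the positions are the positive integers and
$I=\{1,\dots,k\}$. We give $\C^{2k}$ the ordered basis
$\be_{-k},\dots,\be_{-1},\be_1,\dots,\be_k$ and the symmetric form making
$\be_{-i}$ dual to $\be_i$. Then $X$ is the family of maximal isotropic
subspaces containing the span of $\be_{-k},\dots,\be_{-1}$. In both types $B$
is the upper triangular subgroup of $GL$ or $SO$, $T=(\C^*)^I$ is the diagonal
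torus, and $\gamma_i$ is the $i$th coordinate loop in $T$.

A \emph{word} is a function $\lambda$ from positions to $\{+1,-1\}$ which is
$+$ far to the right and, in type A, is $-$ far to the left. Let $\Omega$ be
the set of words which are $+$ to the right of $I$, are $-$ to the left of
$I$, and whose number of minus signs in $I$ is $k$ (type A) or even (type D).
For $\lambda\in\Omega$ let $W_\lambda\in X$ be spanned by the $\be_i$ with
$i\in I$ and $\lambda(i)=-$, together in type D with the $\be_{-i}$ for the
other $i\in I$. The Schubert cells are the orbits $X_\lambda=BW_\lambda$. We
put $|\lambda|=\dim X_\lambda$.

Write $\lambda^S$ for the result of changing the signs of $\lambda$ on a finite
set $S$, and $d(\lambda,\mu)$ for half the number of positions where $\lambda$
and $\mu$ differ. Order the words totally by declaring $\lambda<\mu$ if $\mu$
is $-$ at the last such position. The closure of $X_\mu$ contains only cells
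$X_\lambda$ with $\lambda\le\mu$.

\subsection{$\lambda$-pairs}
Read $-$ as a left parenthesis and $+$ as a right one, and pair the matching
positions of $\lambda$. In type D some plus signs are left over; pair the
first of these with the second, the third with the fourth, and so on. We call
all the resulting $\lambda$-pairs the \emph{cups} of $\lambda$, and those of
the second kind \emph{dotted}. Cups do not cross. Each joins an odd and an
even position and ends in a $+$. A dotted cup is not enclosed by another cup,
so it ends at an even position.

The following notation is used throughout. For a cup $\pi=\{a<b\}$, let $z$ be
the first position after $b$ with $\sum_{b<i\le z}\lambda(i)=1$. The cup
$\pi^+=\{y,z\}$ containing $z$ is the \emph{parent} of $\pi$. It ends later
than $\pi$ does. We write $\lambda\to\lambda^\pi$, and use $\lra$ for this
relation taken in either direction. This makes the words into a graph. Note
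that $\lambda<\lambda^\pi$.

\begin{lemma}\label{flip}
On the positions $a,b,y,z$, one of the following holds for some sign $s$, with
$\bar s=-s$:
\[
\begin{array}{lccl}
 & \lambda & \lambda^\pi & \\
y<a<b<z & (s,-,+,+) & (s,+,-,+) & \\
a<b<z<y & (s,+,+,+) & (\bar s,-,+,+) & \text{(type D only).}
\end{array}
\]
The cups of $\lambda^\pi$ are those of $\lambda$, with $\pi$ and $\pi^+$
replaced by the two \emph{new} cups $\{a,y\}$ and $\{b,z\}$.
\end{lemma}
\begin{proof}
The positions $a,\dots,z-1$ are paired among themselves, so $y<a$ or $y>z$. In
the first case $\pi$ is undotted, and in the second $\pi^+$ is dotted. This
gives the table. The three strings between the four positions consist of
matched parentheses, and deleting them does not affect the other cups. After
this, the two entries in a row reduce to the same string when matched
parentheses are cancelled, which gives the claim. The one exception is
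$(+,+,+,+)\to(-,-,+,+)$, where four consecutive leftover signs become matched
and the other dotted cups stay as they were.
\end{proof}

In the first row, the parents in $\lambda^\pi$ of both new cups end after $z$.
In the second row, $\{a,y\}$ is the parent of $\{b,z\}$.

\begin{defn}
A \emph{diamond} is a cycle of four distinct words. A path
$\lambda\to\lambda^\pi\to\lambda^{\pi\rho}$ is \emph{exceptional} if $y>z$ and
$\rho=\{b,z\}$. Here $\lambda^{\pi\rho}=(\lambda^\pi)^\rho$.
\end{defn}

\subsection{The quiver category}\label{quiver}
Fix a field $\kk$. Put $q=1$ for now; it will become a parameter in \S3. Let
$A$ be the $\kk$-algebra generated by orthogonal idempotents $e_\lambda$
($\lambda\in\Omega$) with sum $1$, arrows
$p(\mu,\lambda)\in e_\mu Ae_\lambda$ for $\lambda\lra\mu$, and an invertible
element $t_i$ for each position, subject to the relations below. Idempotents
and arrows involving a word outside $\Omega$ are read as zero, and a path
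stands for the product of its arrows. For a cup $\pi=\{a<b\}$ of $\lambda$,
put $t_\pi=q^{-1}t_a$ if $\pi$ is undotted and $t_\pi=t_a^{-1}$ if it is
dotted.
\begin{enumerate}
\item The $t_i$ are central.
\item We have $t_i=1$ to the right of $I$ and $t_i=q$ to the left of $I$. For
each cup $\pi$ of $\lambda$ we have $t_\pi t_be_\lambda=e_\lambda$.
\item If $\lambda,\lambda^\pi\in\Omega$ and $c=(t_\pi t_z)^{(-1)^b}-1$, then
\[
p(\lambda,\lambda^\pi)p(\lambda^\pi,\lambda)=c\,e_\lambda,\qquad
p(\lambda^\pi,\lambda)p(\lambda,\lambda^\pi)=c\,e_{\lambda^\pi}.
\]
\item In a diamond, the two paths from any vertex to the opposite one are
equal. An exceptional path and its reverse are zero.
\end{enumerate}
Let $\cA$ be the category of finite dimensional $A$-modules.

These are the categories $\cA_{k,l}$ and $\cA^s_k$ of \cite{Br}, where
$\kk=\mathbb Q$, up to the correction in the remark below. Our position $i$ is
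Braden's $i-\half$. The cup $\pi$ is his pair $(\alpha,\beta)$ with
$\beta=b-\half$ and $\alpha=\pm(a-\half)$, the sign being negative for dotted
cups. His generators $t_{-\alpha}=t_\alpha^{-1}$ in type D have been
eliminated. Thus $t_\pi$ is his $t_\alpha$, $(-1)^b$ is his $\eta(\beta)$, and
$z-\half$ is his $\beta'$ in type A and his $\zeta$ in type D.

\subsection{The main result}

\begin{thm}\label{main}
In types A and D, and over any field $\kk$, there is an equivalence of
categories $R\colon\cP(X)\to\cA$ such that, naturally in $\bP$,
\begin{itemize}
\item $e_\lambda R(\bP)$ is the Morse group of $\bP$ at $X_\lambda$, and
\item for $i\in I$, $t_i$ acts on it by the monodromy of the Morse local system
along the orbit of $\gamma_i$.
\end{itemize}
Moreover, every functor $\cP(X)\to\cA$ with these two properties is an
equivalence.
\end{thm}

By the last sentence, the result does not depend on how the maps
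$p(\mu,\lambda)$ are produced. In particular it covers the microlocal choice
made in \cite{Br}.

\begin{rem}
Clause (4s)(b) in the arXiv text of \cite{Br} kills the paths
$\lambda\to\lambda^\pi\to\lambda^{\pi\rho}$ with $\rho$ new and $\pi$ dotted.
We kill instead those with $\rho$ new which lie in no diamond; by
Lemma \ref{diam} these are the exceptional paths. Some change is necessary.
For $k=4$ the path
\[(-,+,+,-)\to(+,-,+,-)\to(+,+,-,-)\]
is exceptional, but $\pi=\{1,2\}$ is undotted. The printed relations therefore
allow the representation with $\kk$ at these three vertices, identity maps
along the path, all other arrows zero, and $t_i=1$. But Theorem \ref{main} and
Corollary \ref{basis} show that every natural map between the Morse groups at
the two ends is zero. Our version agrees with the zero relations listed for
$k=4$ in \cite[\S1.1]{ES}.
\end{rem}

\section{Combinatorics of $\lambda$-pairs}
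In this section words are not required to lie in $\Omega$.

\subsection{Diamonds}

\begin{lemma}\label{diam}
Consider a path $\lambda\to\lambda^\pi\to\lambda^{\pi\rho}$.
\begin{itemize}
\item[(a)] If $\rho$ is a cup of $\lambda$ whose parent is not $\pi$, then
$\lambda^\rho$ completes the path to a diamond.
\item[(b)] If $\rho$ is new, then $\lambda^{\pi^+}$ completes the path to a
diamond if and only if the path is not exceptional.
\end{itemize}
Every diamond arises from (a) or (b). Any two edges $\lambda\to\lambda^{\pi_1}$
and $\lambda\to\lambda^{\pi_2}$ lie in a diamond whose least vertex is
$\lambda$.
\end{lemma}
\begin{proof}
Part (a) follows from Lemma \ref{flip}. In (b), the words $\lambda^{\pi\rho}$
and $\lambda^{\pi^+}$ differ exactly on the other new cup $\rho'$, and the
first is the smaller. So they are adjacent if and only if $\rho'$ is still a
cup of $\lambda^{\pi\rho}$. This fails just when $\rho'$ is the parent of
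$\rho$, which is the exceptional case. For the last sentence, use (a) if
neither cup is the parent of the other, and otherwise use (b) with
$\rho=\{a,y\}$.

Now take a diamond $(\lambda,\lambda^{\pi_1},\mu,\lambda^{\pi_2})$ with least
vertex $\lambda$, and let $\mu$ differ from $\lambda^{\pi_i}$ on $\rho_i$. Then
$\rho_1\sqcup\rho_2=\pi_1\sqcup\pi_2$. If $\lambda^{\pi_1}\to\mu$, then either
$\rho_1=\pi_2$ and we are in case (a), or $\rho_1$ is new, $\pi_2=\pi_1^+$, and
we are in case (b). The same applies if $\lambda^{\pi_2}\to\mu$.

Otherwise $\rho_1,\rho_2$ are cups of $\mu$, and
$\lambda^{\pi_i}=\mu^{\rho_i}$. Call the four positions $1,2,3,4$ in order.
Both $\lambda$ and $\mu$ are $+$ at $4$, so we may assume
$4\in\pi_2\cap\rho_2$. The two pairings are distinct and noncrossing. After
exchanging $\lambda$ and $\mu$ if necessary, we have $\pi_1=\{2,3\}$ and
$\rho_1=\{1,2\}$. Then $\pi_1$ is enclosed, hence undotted, so
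$\lambda^{\pi_1}(2)=+$. But $\mu^{\rho_1}(2)=-$, a contradiction.
\end{proof}

\subsection{Orientations}\label{orient}
Say that $\nu$ \emph{orients} $\lambda$ if $\nu=\lambda^S$ for a finite set $S$
of cups of $\lambda$. Let $D(\nu)$ be the set of words that $\nu$ orients. On a
cup of $S$ the word $\nu$ reads $(+,-)$, or $(-,-)$ if the cup is dotted. So
$D(\nu)$ is finite, its elements are $\le\nu$, and $D(\nu)\subset\Omega$ if
$\nu\in\Omega$. No word orients both ends of an exceptional path, since
$\{z,y\}$ is a dotted cup of one end and an undotted cup of the other.

Let $H_\lambda$ be the vector space of real functions $x$ on the positions such
that the product $u=\lambda x$ is constant on each cup of $\lambda$. Then $\nu$
orients $\lambda$ if and only if $\nu\in H_\lambda$. By Lemma \ref{flip}, the
equations of $H_\lambda$ and $H_{\lambda^\pi}$ are the same except for
\begin{equation}\label{four}
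u_a=u_b,\ \ u_y=u_z\ \ \text{for }H_\lambda,\qquad
u_a=-u_y,\ \ u_b=-u_z\ \ \text{for }H_{\lambda^\pi}.
\end{equation}
Any three of these four equations imply the fourth.

A step along an edge within $D(\nu)$ changes two letters. Either both come into
agreement with $\nu$, and we call the step \emph{inward}, or both go out of
agreement, and we call it \emph{outward}. If $\nu=\lambda^S$, call a cup $\pi$
of $\lambda$ \emph{free} if $\pi\in S$ and $\pi^+\notin S$. By \eqref{four},
this says exactly that $\lambda\to\lambda^\pi$ is an inward step in $D(\nu)$.
The cup of $S$ that ends last is always free.

\begin{lemma}\label{convex}
A path of length $r\le d(\lambda,\mu)+1$ between $\lambda,\mu\in D(\nu)$ stays
in $D(\nu)$. In particular, if $D(\nu)$ contains two opposite vertices of a
diamond, it contains all four.
\end{lemma}
\begin{proof}
The cups of $\lambda$ and $\mu$ together divide the positions into circles. Say
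that these have $2m_1,2m_2,\dots$ points, and put $\delta=\sum(m_j-1)$, a
finite sum. On each circle $\lambda$ and $\mu$ differ from $\nu$, and hence
from each other, in an even number of places. They agree at its last position.
So $d(\lambda,\mu)\le\delta$. The cups of a word form a bijection from odd to
even positions, and each step changes it by a transposition. So
$r\equiv\delta\pmod 2$, and it follows that $r\le\delta$.

The space $H_\lambda\cap H_\mu$ consists of the functions proportional to $\nu$
on each circle, so it has codimension $\delta$ in $H_\lambda$. It contains the
intersection of the $H_\kappa$ over all vertices $\kappa$ of the path, which
has codimension at most $r$ by \eqref{four}. The two are therefore equal, and
$\nu$ lies in every $H_\kappa$.
\end{proof}

The next lemma is the combinatorial counterpart of the simple socle of a
generalized Verma module; compare \cite{CIS}.

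\begin{lemma}\label{deep}
There is a word $\nu^\circ\in D(\nu)$ from which every element of $D(\nu)$ can
be reached by inward steps.
\end{lemma}
\begin{proof}
Call $\lambda\in D(\nu)$ \emph{extreme} if no outward step starts at it. It is
enough to show that only one word is extreme. We use induction on the length of
$\nu$, not counting its final run of plus signs or, in type A, its initial run
of minus signs. In type D the cups of a word, as sets, do not depend on its
first letter. Changing that letter in all words, we may assume $\nu(1)=+$.

If no $+$ of $\nu$ is followed by a $-$, then $D(\nu)=\{\nu\}$. Otherwise let
$\nu$ read $(+,-)$ at $i,i+1$. We claim that an extreme $\lambda$ reads $(-,+)$
there. If it does not, then $\{i,i+1\}$ is not a cup of $\lambda$, and
$\lambda$ has a neighbor $\mu$ reading $(-,+)$:
\begin{itemize}
\item if $\lambda$ reads $(+,-)$, exchange these two letters;
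\item if it reads $(-,-)$, flip the cup beginning at $i+1$;
\item if it reads $(+,+)$, flip the cup ending at $i$. (A cup beginning at $i$
would have to be $\{i,i+1\}$.)
\end{itemize}
The word $\nu$ satisfies the equation of the cup $\{i,i+1\}$ of $\mu$, so
$\mu\in D(\nu)$ by \eqref{four}. The step from $\lambda$ to $\mu$ is outward,
which proves the claim.

Let $\bar\nu$ be $\nu$ with the two letters deleted. Inserting $(-,+)$
identifies $D(\bar\nu)$ with the words of $D(\nu)$ that read $(-,+)$ at
$i,i+1$, and it preserves outward steps. So an extreme word of $D(\nu)$ comes
from the unique extreme word of $D(\bar\nu)$.
\end{proof}

\section{The deformed quiver algebra}
From now on $\cO=\kk[[h]]$ and $q=1+h$. Let $\wt A$ be the $\cO$-algebra with
the generators and relations of \S\ref{quiver}, so that $\wt A/h\wt A=A$. For
$\nu\in\Omega$, let $\wt A_\nu$ be its quotient by the $e_\mu$ with $\mu>\nu$,
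and $\wt A_{<\nu}$ its quotient by those with $\mu\ge\nu$.

\subsection{Standard modules}
Fix $\nu\in\Omega$. Put $t_i(\nu)=q$ if $\nu(i)=-$ and $t_i(\nu)=1$ otherwise.
Put $c_i=q^{\nu(i)}-1$; this is $h$ times a unit. Let $\Delta_\nu$ be the free
$\cO$-module with basis $v_\lambda\in e_\lambda\Delta_\nu$, for
$\lambda\in D(\nu)$. Let $t_i$ act by $t_i(\nu)$. For a step from $\lambda$ to
$\mu$ in $D(\nu)$, let $i$ be the \emph{even} position that it changes, and put
\[
p(\mu,\lambda)v_\lambda=
\begin{cases}
v_\mu&\text{if the step is outward,}\\
c_iv_\mu&\text{if it is inward.}
\end{cases}
\]
The other arrows act by zero.

\begin{prop}\label{model}
This makes $\Delta_\nu$ an $\wt A_\nu$-module. All paths of length
$d(\lambda,\mu)$ from $\lambda$ to $\mu$ act on it in the same way.
\end{prop}
\begin{proof}
Take a cup $\pi$ of $\lambda$ and put $u=\lambda\nu$. Then $t_\pi t_b$ acts by
$q^{(u_a-u_b)/2}$ and $t_\pi t_z$ acts by $q^{(u_a-u_z)/2}$. Relations (1) and
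(2) follow. If just one of $\lambda,\lambda^\pi$ is in $D(\nu)$, then $u_a=u_z$
by \eqref{four}, and both sides of (3) act by zero. If both are, then
$u_a=-u_z=\nu(b)$. The even end $i$ of $\pi$ satisfies $\nu(i)=(-1)^b\nu(b)$,
because $\pi$ is undotted when $b$ is odd. So $c$ acts by $c_i$, and (3) holds.

The factor contributed by a step depends only on the even position it changes
and on the letter there before the step. A path of length $d(\lambda,\mu)$
changes each position at most once, so the second assertion follows from
Lemma \ref{convex}.

Exceptional paths and their reverses act by zero, by \S\ref{orient}. By
Lemma \ref{convex}, it remains to consider a diamond inside $D(\nu)$. By
Lemma \ref{diam} it involves two even positions $i,j$, each changed by two of
its edges. If both paths being compared change $i$ once and $j$ once, they act
equally. Otherwise one changes $i$ twice and the other changes $j$ twice, and
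their factors are $c_i$ and $c_j$.

In that case adjacent edges share an even position. This is impossible in case
(a) of Lemma \ref{diam}. It is also impossible in case (b) with $y>z$, where
$b,y$ are even and the edges, in order, are $\{a,b\}$, $\{a,y\}$, $\{b,z\}$,
$\{z,y\}$. So $y<a$, and $\{i,j\}$ is $\{a,z\}$ or $\{y,b\}$. The cups
$\{a,b\}$ and $\{b,z\}$ are undotted, so $\nu(a)=-\nu(b)=\nu(z)$. If $y$ is
even, then $\{y,z\}$ is undotted too, and $\nu(y)=\nu(b)$. Hence $c_i=c_j$.
\end{proof}

For $\lambda\in D(\nu)$, flipping free cups gives a path of $d(\lambda,\nu)$
inward steps from $\lambda$ to $\nu$. Choose one, and call it
$g_{\nu\lambda}$. Its reverse $g_{\lambda\nu}$ sends $v_\nu$ to $v_\lambda$.

\begin{prop}\label{span}
The map $\wt A_\nu e_\nu\to\Delta_\nu$ sending $e_\nu$ to $v_\nu$ is an
isomorphism.
\end{prop}
\begin{proof}
It is enough to show that the $g_{\lambda\nu}$ span $M=\wt A_\nu e_\nu$ over
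$\cO$.

\smallskip\noindent{\bf Step 1:} \emph{$t_i$ acts on $M$ by $t_i(\nu)$.}
We must show that $t_\pi$ and $t_b$ fix $e_\nu$ for every cup $\pi$ of $\nu$.
By (2), if one of them does then so does the other, and one of them is $1$ if
$\pi\not\subset I$. If $\pi\subset I$, then $e_{\nu^\pi}=0$, so (3) gives
$t_\pi t_ze_\nu=e_\nu$. Since $\pi^+$ ends later than $\pi$ and $\nu(z)=+$, we
may assume by induction that $t_ze_\nu=e_\nu$, and the claim follows.

\smallskip\noindent{\bf Step 2:} \emph{$M$ is spanned by descending paths.}
Let $M'$ be the span of the descending paths from $\nu$. We show by downward
induction on $\lambda$ that arrows starting at $\lambda$ preserve $M'$. The
only case to consider is an ascending arrow $\lambda\to\lambda^{\pi_2}$ applied
to a path that has just come down from $\lambda^{\pi_1}$. If $\pi_1=\pi_2$,
these two steps give a scalar, by (3) and Step 1. Otherwise Lemma \ref{diam}
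and (4) replace them by two steps which both start above $\lambda$.

\smallskip\noindent{\bf Step 3.} We prove the following by downward induction
on $\lambda$; the proposition follows from it.
\begin{itemize}
\item[(i)] If $\lambda\notin D(\nu)$, then $e_\lambda M=0$.
\item[(ii)] If $\lambda\in D(\nu)$, then
$e_\lambda M=p(\lambda,\lambda^\rho)M$ for every free cup $\rho$.
\end{itemize}
We may assume that $\lambda\in\Omega$ and $\lambda<\nu$. Let $r$ be the last
position where $\lambda$ and $\nu$ differ, and let $\sigma$ be the cup of
$\lambda$ containing $r$. By Step 2, $e_\lambda M$ is the sum of the modules
$M_\pi=p(\lambda,\lambda^\pi)M$ over the cups $\pi$ of $\lambda$.

If $\pi$ ends after $r$, then $\lambda^\pi>\nu$ and $M_\pi=0$. Suppose that
$\pi$ ends before $r$ and $M_\pi\ne0$. Then $\lambda^\pi\in D(\nu)$, it has a
free cup $\rho$ ending at $r$, and by induction
\[M_\pi=p(\lambda,\lambda^\pi)\,p(\lambda^\pi,\lambda^{\pi\rho})\,M.\]
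Either $\rho=\sigma$, whose parent is not $\pi$, or $\rho$ is new and
$\pi^+=\sigma$. In both cases Lemma \ref{diam} and (4) give
$M_\pi\subset M_\sigma$. Thus $e_\lambda M=M_\sigma$.

For (i), suppose that $M_\sigma\ne0$. Then $\sigma=\{a<r\}$, and
$\lambda^\sigma$ lies in $D(\nu)$ and agrees with $\nu$ from $r$ on. It differs
from $\nu$ at $a$, since otherwise \eqref{four} would give $\lambda\in D(\nu)$.
So it differs from $\nu$ at both ends of the new cup $\rho=\{a,y\}$, which
forces $y<a$. The parent of $\rho$ then ends after $z$, so $\rho$ is free. As
above we get $M_\sigma\subset M_{\sigma^+}=0$, a contradiction.

For (ii), note that $\sigma$ is free, and let $\rho$ be another free cup.
Neither is the parent of the other, so
$(\lambda,\lambda^\sigma,\lambda^{\sigma\rho},\lambda^\rho)$ is a diamond. It
lies in $D(\nu)$ by Lemma \ref{convex}, so $\rho$ is free in $\lambda^\sigma$.
Induction and (4) give $M_\sigma\subset M_\rho$.
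\end{proof}

\subsection{Gluing}
Let $E$ be an $\cO$-algebra with an idempotent $e$, such that $eEe=\cO$ and
both $Ee$ and $eE$ are free of finite rank. Put
\[\Delta=Ee,\qquad \nabla=\Hom_\cO(eE,\cO),\qquad N=\coker(\Delta\to\nabla),\]
where the map comes from multiplication $eE\times Ee\to\cO$. We have $eN=0$, so
$N$ is a module over $E/EeE$.

\begin{lemma}\label{glue}
If $\Delta\to\nabla$ is injective, then $EeE\cong Ee\otimes_\cO eE$, and
\[
E\cong\{(x,f)\in E/EeE\times\End_\cO(\nabla)\mid
f\text{ lifts the action of $x$ on }N\}.
\]
\end{lemma}
\begin{proof}
The composite $Ee\otimes_\cO eE\twoheadrightarrow EeE\to\End_\cO(\nabla)$ is an
isomorphism onto $\Hom_\cO(\nabla,\Delta)$. This gives the first statement. It
also shows that the natural map from $E$ to the right hand side identifies the
kernels of the two surjections onto $E/EeE$.
\end{proof}

\begin{defn}
A \emph{marked} algebra is an $\cO$-algebra $E$ with orthogonal idempotents
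$e_\lambda$ ($\lambda\in\Omega$, possibly zero) of sum $1$ and central elements
$t_i$ ($i\in I$). It is \emph{$\nu$-admissible} if $e=e_\nu$ satisfies all the
hypotheses of Lemma \ref{glue}, and
\begin{itemize}
\item $t_i$ acts on $\nabla$ by $t_i(\nu)$;
\item $e_\lambda\nabla$ has rank one if $\lambda\in D(\nu)$, and is zero
otherwise;
\item $e_\lambda N$ has length $d(\lambda,\nu)$ if $\lambda\in D(\nu)$.
\end{itemize}
\end{defn}

\begin{cor}\label{basis}
The algebra $\wt A_\nu$ is $\nu$-admissible. It acts faithfully on
$\bigoplus_{\kappa\le\nu}\Delta_\kappa$, and the paths
$g_{\lambda\kappa}g_{\kappa\mu}$ with $\kappa\le\nu$ in $\Omega$ and
$\lambda,\mu\in D(\kappa)$ form an $\cO$-basis of it.
\end{cor}
\begin{proof}
The $g_{\lambda\nu}$ are a basis of $\wt A_\nu e_\nu$ by
Proposition \ref{span}. The relations are preserved by reversing arrows, so the
$g_{\nu\lambda}$ are a basis of $e_\nu\wt A_\nu$. The product
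$g_{\nu\lambda}g_{\lambda\nu}$ is $e_\nu$ times a product of $d(\lambda,\nu)$
factors $c_i$. This proves admissibility. The rest follows from
Lemma \ref{glue} by induction on $\nu$, since an element that kills $\Delta$
also kills $\nabla$.
\end{proof}

\subsection{Rigidity}

\begin{thm}\label{rigid}
If $E$ is $\nu$-admissible and $E/Ee_\nu E\cong\wt A_{<\nu}$ as marked
algebras, then $E\cong\wt A_\nu$ as marked algebras.
\end{thm}
\begin{proof}
We show that the hypotheses determine the $\wt A_{<\nu}$-module $N$. Its
nonzero components are $e_\lambda N\cong\cO/h^{d(\lambda,\nu)}$, for
$\lambda\in D(\nu)\setminus\{\nu\}$.

Take an inward step from $\lambda$ to $\mu\ne\nu$, and put $m=d(\mu,\nu)$. By
(3), the composite
\[
\cO/h^{m+1}\cong e_\lambda N\xrightarrow{\,p(\mu,\lambda)\,}e_\mu N
\xrightarrow{\,p(\lambda,\mu)\,}e_\lambda N
\]
is multiplication by $c_i$, where $i$ is the even position changed. Its image
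has length $m$, which is the length of $e_\mu N$. So $p(\mu,\lambda)$ is onto.

Choose a generator of $e_{\nu^\circ}N$ and carry it along inward paths, using
Lemma \ref{deep}. This gives a generator $w_\lambda$ of each $e_\lambda N$. An
inward path from $\nu^\circ$ to $\lambda$ has length $d(\nu^\circ,\lambda)$, so
any two are equal in $\wt A_{<\nu}$, by Proposition \ref{model} and the
faithfulness in Corollary \ref{basis}. Thus $w_\lambda$ does not depend on the
path. For every inward step as above we conclude that
\[p(\mu,\lambda)w_\lambda=w_\mu,\qquad p(\lambda,\mu)w_\mu=c_iw_\lambda.\]
These formulas determine $N$.

The modules $N$ belonging to $E$ and to $\wt A_\nu$ are therefore isomorphic.
Lifting generators, we lift this isomorphism to an $\cO$-linear isomorphism of
the modules $\nabla$ that respects the $e_\lambda$. Lemma \ref{glue} now
identifies $E$ with $\wt A_\nu$, and the markings correspond.
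\end{proof}

\section{Proof of the main theorem}
It remains to show that the algebras arising from geometry are admissible.

\subsection{Morse groups}
Let $U_\lambda$ be the standard affine chart centered at $W_\lambda$. It has a
coordinate $x_\sigma$ for each two-element set $\sigma\subset I$ with
$\lambda^\sigma\in\Omega$. Let $\omega_\lambda$ be the character of $T$ which
is the sum of the coordinate characters at the $i\in I$ with $\lambda(i)=-$.
Then $T$ acts on the $\sigma$-axis with weight
$\omega_{\lambda^\sigma}-\omega_\lambda$, whose support is $\sigma$.

The axes with $\lambda^\sigma<\lambda$ span $X_\lambda$, and the others span a
normal slice $Z_\lambda$. If the nonzero coordinates of a point of $Z_\lambda$
are indexed by a set $S$ of disjoint pairs, then the point lies in
$X_{\lambda^S}$, because the corresponding root subgroups $SL_2$ commute. We
use two standard facts.

\begin{itemize}
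\item[(F1)] Let $\xi$ be a linear form on $Z_\lambda$ which is nondegenerate,
that is, not a limit of covectors conormal to other cells. Such $\xi$ form a
dense open set. Let $\BB$ be a small closed ball about $0$ in $Z_\lambda$, and
let $F=\BB\cap\xi^{-1}(\varepsilon)$ with $\varepsilon\neq0$ much smaller. If
$\bP$ is perverse and Schubert-constructible on $U_\lambda$, then
$H^j(\BB,F;\bP)$ vanishes for $j\ne-|\lambda|$. The remaining group is the
\emph{Morse group} $V_\lambda(\bP)$. It is an exact functor of $\bP$, and forms
a local system as $\xi$ varies. See \cite[II.6.A]{GM} and \cite[\S10.3]{KS}.
\item[(F2)] If a compact torus $K$ acts linearly, preserving a locally closed
semialgebraic set $Y$, then $Y$ and $Y^K$ have the same compactly supported
Euler characteristic $\chi_c$.
\end{itemize}

\begin{lemma}
The form $\xi=\sum x_\pi$, summed over the cups $\pi\subset I$ of $\lambda$, is
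nondegenerate.
\end{lemma}
\begin{proof}
It suffices to show that its orbit under the stabilizer of $W_\lambda$ in $B$
is open in the conormal space. For $i\in I$ let $w_i=\be_i$ if $\lambda(i)=-$,
and let $w_i$ be the dual vector $\be_i^*$ (that is, $\be_{-i}$ in type D) if
$\lambda(i)=+$. The cotangent space is $W_\lambda\otimes W_\lambda^\perp$ in
type A and $\bigwedge^2W_\lambda$ in type D. In both we may write
$x_{\{i,j\}}=\pm w_i\wedge w_j$.

The Lie algebra of the stabilizer contains the substitution $w_i\mapsto w_j$,
killing the other $w$'s, in three cases: both signs are $-$ and $j\le i$; both
are $+$ and $j\ge i$; or the type is D, $\lambda(i)=-$ and $\lambda(j)=+$.
Write $i'$ for the other end of the cup at $i$. If $i'\in I$, this substitution
sends $\xi$ to $\pm w_j\wedge w_{i'}$.

The conormal space is spanned by the $x_{\{i<j\}}$ with $\lambda(j)=+$; in type
A this forces $\lambda(i)=-$. If $i'\le j$, we obtain $x_{\{i,j\}}$ from the
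substitution $w_{i'}\mapsto w_j$. If $i'>j$, then the cup at $j$ is enclosed,
so $i<j'<j$ and $\lambda(j')=-$. In this case we use $w_{j'}\mapsto w_i$.
\end{proof}

\begin{prop}\label{index}
Let $\chi_\mu(\bP)$ be the stalk Euler characteristic of $\bP$ along $X_\mu$.
Then
\[\dim V_\lambda(\bP)=\sum_{\mu\in\Omega,\ \lambda\in D(\mu)}
(-1)^{|\mu|}\chi_\mu(\bP),\]
and each $\mu$ in this sum satisfies
$|\mu|\equiv|\lambda|+d(\lambda,\mu)\pmod 2$.
\end{prop}
\begin{proof}
By (F1),
\[(-1)^{|\lambda|}\dim V_\lambda(\bP)=\chi_\lambda(\bP)-
\sum_\mu\chi_c(F\cap X_\mu)\,\chi_\mu(\bP).\]
Let $K\subset T$ be the largest compact torus fixing the axes of the cups
$\pi\subset I$. It preserves $F$. Since the cups are disjoint, it fixes no
other axis. So $F^K$ is a ball in the hyperplane $\sum x_\pi=\varepsilon$ of
the span of these axes. It meets each nonzero coordinate subspace of that span
in a nonempty compact convex set. By inclusion and exclusion, the part of $F^K$
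where exactly the coordinates in $S\ne\emptyset$ are nonzero has
$\chi_c=(-1)^{\#S-1}$. This part lies in $X_{\lambda^S}$, so (F2) gives
\[(-1)^{|\lambda|}\dim V_\lambda(\bP)=\sum_S(-1)^{\#S}\chi_{\lambda^S}(\bP),\]
where $S$ runs over all sets of cups contained in $I$.

Apply this to the extension by zero of $\kk_{X_\mu}[|\mu|]$ for
$\mu=\lambda^S$, which is perverse since $X_\mu$ is affine. A dimension is
nonnegative, so we get the congruence, and with it the formula.
\end{proof}

\subsection{Monodromic perverse sheaves}
Let $\wt X$ be the cone over $X$, without its vertex, in the Pl\"ucker space
$\bigwedge^k\C^I$ or the spinor space $\bigwedge^{\rm even}\C^I$. The natural
action of $T$ on these spaces lifts its action on $X$. The coordinate
$f_\lambda$ corresponding to $W_\lambda$ satisfies
$f_\lambda(tx)=\omega_\lambda(t)f_\lambda(x)$, and it is nonzero exactly over
$U_\lambda$. We identify $U_\lambda$ with $\{f_\lambda=1\}$, and stratify
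$\wt X$ by the preimages $\wt X_\lambda\cong X_\lambda\times\C^*$ of the cells.
We need three more standard facts.

\begin{itemize}
\item[(F3)] If a torus preserves a Whitney stratification, then transport along
its orbits makes its fundamental group act on constructible complexes by
natural automorphisms, compatibly with equivariant inverse and direct images.
For a principal $\C^*$-bundle, shifted pullback identifies perverse sheaves on
the base with those upstairs on which $\pi_1(\C^*)$ acts trivially. See
\cite{Ve} and \cite[\S2]{BR}.
\item[(F4)] Let $f$ be a regular function on a variety, and $j$ the inclusion
of $\{f\ne0\}$. Then $j_!$, $j_*$ and the shifted nearby cycles $\Psi_f$ are
exact on perverse sheaves. If $\tau$ is the monodromy of $\Psi_f$, then
$\coker(j_!\to j_*)\cong\coker(\tau-1)$. See \cite{Be} and \cite[\S10.3]{KS}.
\item[(F5)] Let $V$ be an exact faithful linear functor from an essentially
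small $\kk$-linear abelian category to finite dimensional vector spaces. Then
$\End(V)$ is an inverse limit of finite dimensional algebras, and $V$
identifies the category with that of finite dimensional continuous
$\End(V)$-modules. This is the dual form of \cite[Theorem 1.10.1]{EGNO}.
\end{itemize}

By (F3), the scalar loop and the loops $\gamma_i$ give natural automorphisms of
constructible complexes on $\wt X$, which we call $q$ and $t_i$. Let $\wt\cP$
be the category of perverse sheaves on $\wt X$, constructible for our
stratification, on which $h=q-1$ is nilpotent. It is $\cO$-linear, and the
objects killed by $h$ form $\cP(X)$.

Extend $V_\lambda$ to $\wt\cP$ by first restricting to $U_\lambda$ and shifting
by $[-1]$. For an object of $\cP(X)$, the map $V_\lambda(t_i)$ is the monodromy
named in Theorem \ref{main}, since both are obtained by carrying the pair
$(\BB,F)$ around $\gamma_i$. The functor $V=\bigoplus V_\lambda$ is exact. It
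is faithful, because $V_\lambda$ is just the stalk when $\wt X_\lambda$ is open
in the support.

Let $\wt\cP_\nu$ consist of the objects supported on the closed set
$Y_\nu=\bigcup_{\mu\le\nu}\wt X_\mu$, and put $E_\nu=\End(V|_{\wt\cP_\nu})$.
This algebra is marked by the $t_i$ and the projections $e_\lambda$ onto the
$V_\lambda$.

\subsection{Nearby cycles}
Fix $\nu$, and let $f$ be the restriction of $f_\nu$ to $Y_\nu$. Its
nonvanishing locus is $j\colon\wt X_\nu\hookrightarrow Y_\nu$. We regard an
$\cO$-module $L$ of finite length as a local system on $\C^*$ with monodromy
$q$. Pulling back by $f$ and shifting, we also regard it as a perverse sheaf on
$\wt X_\nu$. In these terms the functor $V_\nu$ on $\wt\cP_\nu$ is $j^*$. Put
$\Psi=\Psi_f(\kk)$.

\begin{lemma}\label{nearby}
For all large $m$ we have $\coker(j_!L\to j_*L)\cong\Psi$, where $L=\cO/h^m$.
For $\lambda\in D(\nu)$ we have $\dim V_\lambda(\Psi)=d(\lambda,\nu)$.
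\end{lemma}
\begin{proof}
We first find the stalks of $\Psi$. The function $f$ is invariant under the
unipotent radical of $B$, so it is enough to look above a point $W_\mu$ with
$\mu<\nu$. Over $U_\mu$ the cone is $U_\mu\times\C^*$, with second coordinate
$f_\mu$, and $f=f_\mu g$ for a function $g$ on $U_\mu$ of weight
$\omega_\nu-\omega_\mu$.

Choose $i$ with $\mu(i)\ne\nu(i)$. The $i$th factor of $T$ scales $g$ with
weight $\pm1$. It therefore gives a change of coordinates, preserving the
strata, which turns $f$ into $g$. Its unit circle also trivializes the Milnor
fibration of $g$. So up to shift the stalk is the cohomology of
\[F'=X_\nu\cap\BB'\cap g^{-1}(\varepsilon),\]
where $\BB'$ is a small closed ball in $U_\mu$, and $\tau$ acts trivially on
it.

It follows that $\tau$ is unipotent on $\Psi$. Now
$\Psi_f(L)=\Psi\otimes_\kk L$ with monodromy $\tau\otimes q$. By (F4) the
cokernel in the statement is $\Psi/(\tau^{-1}-1)^m\Psi$, which is $\Psi$ for
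large $m$. In particular $\Psi\in\wt\cP$.

Let $K\subset T$ be the largest compact torus fixing $g$. An axis of $U_\mu$ is
fixed by $K$ exactly when its weight is proportional to
$\omega_\nu-\omega_\mu$. If $d(\mu,\nu)>1$ there is no such axis, and $(F')^K$
is empty. If $d(\mu,\nu)=1$ there is exactly one. Its nonzero points lie in
$X_\nu$, and $g$ is a nonzero linear function on it, so $(F')^K$ is a point. By
(F2), the stalk Euler characteristic of $\Psi[-1]$ over $X_\mu$ is
$(-1)^{|\nu|-1}$ if $\mu<\nu$ and $d(\mu,\nu)=1$, and is zero otherwise.

Now let $\nu=\lambda^S$ and apply Proposition \ref{index}. The nonzero terms
are those with $\mu=\lambda^{S\setminus\{\pi\}}$ for $\pi\in S$, and by the
congruence each of them is $+1$. Their number is $\#S=d(\lambda,\nu)$.
\end{proof}

\begin{prop}\label{adm}
The algebra $E_\nu$ is $\nu$-admissible.
\end{prop}
\begin{proof}
The functors $Vj_!$ and $Vj_*$ are exact and $\cO$-linear on modules of finite
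length. So $Vj_!L=\Delta\otimes_\cO L$ and $Vj_*L=\nabla\otimes_\cO L$, for
$E_\nu$-modules $\Delta$ and $\nabla$ which are free of finite rank over $\cO$.
We have $e_\nu\Delta=e_\nu\nabla=\cO$.

Put $L_m=\cO/h^m$, and let ${}^\vee$ denote the $\kk$-dual. By adjunction,
\[V_\nu(\bP)=\varinjlim\Hom(j_!L_m,\bP),\qquad
V_\nu(\bP)^\vee=\varinjlim\Hom(\bP,j_*L_m^\vee).\]
Yoneda's lemma now gives
\[E_\nu e_\nu=\varprojlim Vj_!L_m=\Delta,\qquad
e_\nu E_\nu=\varprojlim\,(Vj_*L_m^\vee)^\vee=\Hom_\cO(\nabla,\cO).\]
Thus $\Delta$ and $\nabla$ are the modules of Lemma \ref{glue}. The map
$\Delta\to\nabla$ of that lemma is induced by $j_!\to j_*$, since both are the
identity on $e_\nu\Delta$, which generates $\Delta$.

By Lemma \ref{nearby}, $N/h^mN\cong V(\Psi)$ for all large $m$. So $N$ has
finite length, and $e_\lambda N$ has length $d(\lambda,\nu)$ for
$\lambda\in D(\nu)$. By Proposition \ref{index}, the rank
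$\dim V_\lambda(j_!\kk)$ of $e_\lambda\Delta$ is one for $\lambda\in D(\nu)$
and zero otherwise. The rank of $e_\lambda\nabla$ is no larger, as $N$ is
torsion. It is no smaller, as $e_\lambda N\ne0$ for
$\lambda\in D(\nu)\setminus\{\nu\}$. Hence the ranks agree and
$\Delta\to\nabla$ is injective.

Finally, along an orbit of $\gamma_i$ the function $f$ winds once if
$\nu(i)=-$, and is constant otherwise. So $t_i$ acts by $t_i(\nu)$ on $L$,
hence on $j_*L$ and on $\nabla$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The ideal $E_\nu e_\nu E_\nu$ is finitely generated over $\cO$, so it is
closed. The objects of $\wt\cP_\nu$ that it kills are those supported on the
earlier strata. By (F5), the quotient is $E_{\nu'}$, where $\nu'$ is the
predecessor of $\nu$ in $\Omega$; it is zero if $\nu$ is the least element. By
Proposition \ref{adm}, Theorem \ref{rigid} and induction, we get
$E_\nu\cong\wt A_\nu$ as marked algebras for every $\nu$.

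Take $\nu$ to be the largest element of $\Omega$. The ideal $hE_\nu$ is closed,
and the quotient is the finite dimensional algebra $\wt A/h\wt A=A$. So (F5)
identifies the objects of $\wt\cP$ killed by $h$ with the finite dimensional
$A$-modules. This is the required equivalence $R\colon\cP(X)\to\cA$. It has the
two stated properties because the markings correspond.

\subsection{Proof of Theorem \ref{main}, concluded}
Let $R'$ be another functor with the same two properties. Its arrows are
natural transformations between Morse groups, so they are elements of
$\End(V|_{\cP(X)})=A$. Thus $R'$ is $R$ followed by restriction along an
endomorphism $\theta$ of $A$ which fixes the $e_\lambda$ and the $t_i$. Since
$A$ is finite dimensional, it is enough to show that $\theta$ is onto.

By Corollary \ref{basis}, $A$ is spanned by paths, and $\wt A$ is a sublattice
of full rank in $\prod_\nu\End_\cO(\Delta_\nu)$. A long path in $D(\nu)$ has
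many inward steps, so it acts on $\Delta_\nu$ by a multiple of a high power of
$h$. Long paths therefore lie in $h\wt A$, and the ideal $J\subset A$ generated
by the arrows is nilpotent. Modulo $J^2$, the map $\theta$ multiplies each
arrow by a scalar. It remains to see that these scalars are nonzero.

Take an edge $\lambda\to\nu$ in $\Omega$, and work in $\wt A_\nu/h\wt A_\nu$.
A path of length at least two from $\nu$ to $\lambda$ either leaves $D(\nu)$ or
has an inward step. So it vanishes by Proposition \ref{span}, and its reverse
vanishes too. If $\theta$ sent $p(\lambda,\nu)$ or $p(\nu,\lambda)$ into $J^2$,
then $\theta(p(\lambda,\nu)p(\nu,\lambda))$ would therefore vanish in this
quotient. But $\theta$ fixes this product, by (3), and the product is the basis
element $g_{\lambda\nu}g_{\nu\lambda}$ of Corollary \ref{basis}. This
contradiction completes the proof. \qed

\begin{rem}
Since $J$ is nilpotent and $A/J=\kk^\Omega$, each simple object of $\cP(X)$ has
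a single nonzero Morse group, of dimension one. As in \cite{Br}, this recovers
the irreducibility of characteristic cycles proved in \cite{BFL,BF}.
\end{rem}

\end{document}
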